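\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Duality and graph series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graph series, arc spaces, multiple $q$-zeta values, sums of tails, duality, Rota--Baxter operator, pentagon recurrence}
\subjclass[2020]{05A30, 11M32, 11P84, 33D15}

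\begin{abstract}
Bringmann, Jennings-Shaffer and Milas evaluated the graph series of the Dynkin diagrams $A_n$ up to $n=8$ in terms of the divisor function and Zagier's sum of tails. We evaluate these series for all $n$. The tool is a duality transform which exchanges a multiplication operator with a Rota--Baxter operator, and which permutes five $q$-difference operators cyclically up to boundary terms. It yields three quadratic identities, which reduce the cases $n\equiv1,2,3 \pmod 5$ to shorter paths, and an infinite product of $2\times2$ matrices, which determines the other two cases. It follows that the graph series of $A_n$ is a combination of twisted multiple $q$-zeta values of depth at most $(n+1)/5$. We obtain such a reduction also for all starlike trees and for all cycles of length divisible by five.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

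The \emph{graph series} of a finite simple graph $\Gamma$ with vertex set $V$ is the multiple sum
\begin{align}\label{eq:defH}
 H_\Gamma:=\sum_{(m_v)\in\bN_0^V}\ \prod_{\{v,w\}\text{ edge}}q^{m_vm_w}\prod_{v\in V}\frac{q^{m_v}}{(q)_{m_v}}\ \in\bZ[[q]],
\end{align}
where $(a)_m:=\prod_{j=0}^{m-1}(1-aq^j)$. It is the Hilbert series of the arc space of the scheme defined by the equations $x_vx_w=0$, one for each edge, and it is also the character of a commutative vertex algebra \cite{BJM}. Although \eqref{eq:defH} has the shape of a Nahm sum, its quadratic form is indefinite as soon as $\Gamma$ has an edge.

\smallskip

The basic examples are the paths $A_n$ with $n$ vertices. Put
\begin{align*}
 p:=\frac1{(q)_\infty},\qquad D:=\sum_{n\ge1}\frac{q^n}{1-q^n},\qquad G:=\sum_{n\ge0}\big((q)_n-(q)_\infty\big).
\end{align*}
The last series is the \emph{sum of tails} studied by Zagier \cite{Zagier}; see also \cite{AJO}. Jennings-Shaffer and Milas \cite{JM} expressed $H_{A_n}$ through $p$, $D$ and $G$ for $n\le6$. Bringmann, Jennings-Shaffer and Milas \cite{BJM} did so for $n=7$ and $n=8$. For instance,
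\begin{align}\label{eq:known}
 H_{A_4}=\frac{p^2}{q}D,\qquad H_{A_5}=\frac{p^3}{q}G,\qquad H_{A_8}=\frac{p^4}{q^2}\big(3D-2G-1+(q)_\infty\big).
\end{align}
They also treated $D_4$, $D_5$ and the cycle of length five. Milas \cite{Milas} then found special families of graphs whose series are given by multiple $q$-zeta values ($q$-MZVs). The formulas for paths were obtained one at a time. To our knowledge, the problem of evaluating $H_{A_n}$ for general $n$, and of finding the rule behind identities such as \eqref{eq:known}, has remained open.

\smallskip

We solve this problem by studying the transform $S$ that adds one vertex to a path. It turns division by $1-x$ into the Rota--Baxter operator $P$ of $q$-summation. An exchange of this kind underlies the duality of Schlesinger--Zudilin $q$-MZVs \cite{Zhao,EMS}. In the present setting it is not an involution. Instead, $S$ permutes five operators that satisfy a quantum version of the pentagon recurrence (Proposition \ref{prop:duality}). This periodicity is familiar from the quantum dilogarithm \cite{FK,Goncharov}, where the corresponding integral operator has order five up to a scalar. For the sums \eqref{eq:defH} it fails by two boundary terms. The main point is that these terms are again graph series of paths.

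Our first result consists of three quadratic identities, which express $H_{A_n}$ through shorter paths whenever $n\ge2$ and $n\equiv1,2,3\pmod5$ (Theorem \ref{theo:quadratic}). The known formulas for $A_6$, $A_7$ and $A_8$ are instances. The two remaining residue classes, whose first members after $A_4$ and $A_5$ are $A_9$ and $A_{10}$, are determined by an infinite matrix product (Theorem \ref{theo:product}).

The second result identifies the series that take over the role of $D$ and $G$. They are nested sums without a quadratic form, which we call \emph{twisted $q$-MZVs}. We show that $H_{A_n}$ is a linear combination of twisted $q$-MZVs of depth at most $\lfloor (n+1)/5\rfloor$, with coefficients in $\bQ(q)[p^{\pm1}]$, and the proof computes this combination (Theorem \ref{theo:paths}). The bound is at most one exactly in the range $n\le8$ of \cite{JM,BJM}. We extend the reduction to all trees with a single branch point, including the Dynkin diagrams of types $D$ and $E$ (Theorem \ref{theo:trees}), and to cycles of length divisible by five (Theorem \ref{theo:cycles}).

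\medskip

Section \ref{sect:RB} introduces twisted $q$-MZVs by means of the operator $P$. The duality transform is studied in Section \ref{sect:duality}. We apply it to paths in Section \ref{sect:paths}, and to trees and cycles in Section \ref{sect:further}. No earlier result on graph series is used in the proofs.

\section{Rota--Baxter operators and twisted $q$-MZVs}
\label{sect:RB}

Let $K:=\bQ((q))$, with its $q$-adic valuation $v$. We denote by $\cA$ the algebra of series $\sum_{n\ge0}c_nx^n\in K[[x]]$ with $c_n\to0$. Its elements can be evaluated at $x=0$ and at $x=q^m$ for $m\in\bN_0$. The shift $(Tf)(x):=f(qx)$ and the derivation $\theta:=x\frac{d}{dx}$ are commuting operators on $\cA$. On the ideal $x\cA$ the operator $1-T$ is invertible, with inverse
\begin{align*}
 P(f)(x):=\sum_{m\ge0}f(q^mx),\qquad P(x^n)=\frac{x^n}{1-q^n}.
\end{align*}
This is a Rota--Baxter operator of weight $-1$, that is,
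\begin{align}\label{eq:RB}
 P(f)P(g)=P\big(fP(g)+P(f)g-fg\big),
\end{align}
as one sees by applying $1-T$ to both sides. We shall use the elements
\begin{align*}
 y:=\frac{qx}{1-qx},\qquad E:=\frac1{(qx)_\infty}=\sum_{n\ge0}\frac{q^nx^n}{(q)_n}
\end{align*}
of $\cA$, where the last equality is Euler's identity. The series $E$ is a unit of $\cA$, and
\begin{align}\label{eq:yE}
 1+y=\frac1{1-qx},\quad TE=(1-qx)E,\quad E(q^m)=p\,(q)_m,\quad \theta y=y+y^2,\quad\theta E=E\,P(y).
\end{align}

Let $\cR:=\bQ(q)[x,y,E^{\pm1}]\subset\cA$. A word $w=(r_1,\ldots,r_d)$ with letters in $\cR$ is \emph{admissible} if it is empty or if $r_1(0)=0$. We call $d$ its \emph{depth}. For admissible words we put
\begin{align*}
 Z(\emptyset):=1,\qquad Z(r_1,\ldots,r_d):=P\big(r_dZ(r_1,\ldots,r_{d-1})\big),
\end{align*}
and we define the \emph{twisted $q$-MZV}
\begin{align*}
 \zeta(w):=Z(w)(1)=\sum_{m_1\ge\cdots\ge m_d\ge0}r_1(q^{m_1})\cdots r_d(q^{m_d}).
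\end{align*}
If all letters are powers of $y$, this is a Schlesinger--Zudilin star value in its Rota--Baxter description \cite{EMS}. The letter $E$ brings in sums of tails. In depth one we have $\zeta(y)=D$ and $\zeta(E-1)=pG$.

We need three increasing filtrations, all of which are zero for $d<0$.
\begin{itemize}
 \item $\cZ_d\subset K$ is the $\bQ(q)[p^{\pm1}]$-span of the $\zeta(w)$ of depth at most $d$.
 \item $\cT_d\subset\cA$ consists of the finite sums of terms $cZ(w)$, with $c\in\cZ_i$ and $w$ of depth at most $d-i$ for some $i$.
 \item $\cB_d\subset\cA$ is the $\cR$-module generated by $\cT_d$.
\end{itemize}

\begin{lemma}\label{lem:filtration}
The following statements hold.
\begin{enumerate}[a)]
 \item $\cZ_d\cZ_{d'}\subset\cZ_{d+d'}$, $\cT_d\cT_{d'}\subset\cT_{d+d'}$ and $\cB_d\cB_{d'}\subset\cB_{d+d'}$.
 \item $(1-T)\cT_d\subset\cB_{d-1}$. Conversely, if $g\in\cA$ and $(1-T)g\in\cB_{d-1}$, then $g-g(0)\in\cT_d$.
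 \item If $g\in\cB_d$, then $g(1)$, $g(q)$ and all coefficients of $g$ lie in $\cZ_d$.
 \item $\theta\cB_d\subset\cB_{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By \eqref{eq:RB} and induction, $Z(w)Z(w')$ is an integer combination of series $Z(w'')$ whose depth is at most the sum of the depths of $w$ and $w'$. This is the usual quasi-shuffle product. Evaluation at $x=1$ gives the first inclusion, and the other two follow.

b) The first claim is clear from the definition of $Z$. For the converse, write $(1-T)g=\sum_ic_ir_iZ(w_i)$ as in the definition of $\cB_{d-1}$. The left-hand side vanishes at $x=0$, and so does $Z(w)$ for $w\ne\emptyset$. Hence $\sum_{w_i=\emptyset}c_ir_i(0)=0$, and we may replace $r_i$ by $r_i-r_i(0)$ whenever $w_i=\emptyset$. Then all words $(w_i,r_i)$ are admissible, and $g-g(0)=\sum_ic_iZ(w_i,r_i)$.

c) Elements of $\cR$ have their values at $1$ and $q$ in $\cZ_0$, by \eqref{eq:yE}. This settles $g(1)$. For $u\in\cT_d$ we have $u(q)=u(1)-((1-T)u)(1)\in\cZ_d$, which settles $g(q)$. Finally, the elements of $\cR$ and the series $Z(w)$ lie in $\bQ(q)[[x]]$.

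d) We have $\theta\cR\subset\cB_1$ by \eqref{eq:yE}, so it suffices to show that $\theta Z(w)\in\cT_{d+1}$ for $w$ of depth $d$. This is trivial for $d=0$. For $w=(w',r)$ the induction hypothesis gives
\begin{align*}
 (1-T)\theta Z(w)=(\theta r)Z(w')+r\,\theta Z(w')\in\cB_d,
\end{align*}
and we conclude by b).
\end{proof}

\section{The duality transform}
\label{sect:duality}

We define the $K$-linear \emph{duality transform} $S\colon\cA\to\cA$ by
\begin{align}\label{eq:defS}
 (Sf)(x):=\sum_{n\ge0}\frac{q^n}{(q)_n}f(q^n)\,x^n.
\end{align}
Note that $(Sf)(0)=f(1)$. Let $\cE\subset\cA$ be the algebra of entire series, that is, of series $\sum c_nx^n$ with $v(c_n)/n\to\infty$, and let $\cM:=E\,\cE$. Since $E^{-1}\in\cE$, the space $\cM$ contains all polynomials. Consider the following operators on $K[[x]]$, indexed by $\bZ/5\bZ$:
\begin{align*}
 X_0:=\frac{1-x}{q}\,T^{-1},\qquad X_1:=x,\qquad X_2:=T,\qquad X_3:=\frac1{qx}(1-T),\qquad X_4:=\frac1{qx}(1-qX_0).
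\end{align*}
For $g\in\cE$ we have $T(Eg)=(1-qx)E\,Tg$ and $qX_0(Eg)=E\,T^{-1}g$. Hence all five operators preserve $\cM$. We define a linear form $\rho\colon\cM\to K$ by
\begin{align*}
 \rho(f):=q\,(X_0f)(1),\qquad\text{so that}\qquad\rho(Eg)=p\,g(q^{-1}).
\end{align*}
It measures the residue of $f$ at $x=q^{-1}$.

\begin{lemma}\label{lem:residue}
For $f\in\cA$ we have $Sf\in\cM$ and $\rho(Sf)=p\,f(0)$.
\end{lemma}

\begin{proof}
Euler's identity gives $S(x^j)=T^jE=(qx)_jE$. For $f=\sum_jc_jx^j$ we therefore have $Sf=Eg$ with $g=\sum_jc_j(qx)_j$. The coefficient of $x^n$ in $(qx)_j$ has valuation at least $n(n+1)/2$, uniformly in $j$. So $g$ is entire and can be evaluated term by term. This gives $g(q^{-1})=\sum_jc_j(1)_j=c_0$.
\end{proof}

Put $\epsilon_4:=1$, $\epsilon_0:=-1$ and $\epsilon_1:=\epsilon_2:=\epsilon_3:=0$, again with indices in $\bZ/5\bZ$.

\begin{proposition}[Duality]\label{prop:duality}
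For $f\in\cM$ and $i\in\bZ/5\bZ$ we have
\begin{align}\label{eq:duality}
 X_{i+1}Sf=SX_if+q^{-1}\epsilon_i\,\rho(f).
\end{align}
\end{proposition}

\begin{remark}
The operators satisfy $qX_{i-1}X_{i+1}=1-X_i$ for all $i$. This is a quantization of the recurrence $x_{i-1}x_{i+1}=1-x_i$ of period five; compare \cite{FK,Goncharov}. The case $i=1$ of \eqref{eq:duality} gives $Sf-f(1)=P\big(S((1-x)f)\big)$, which is the exchange mentioned in the introduction.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:duality}]
Put $u_n:=f(q^n)$, and let $s_n:=q^nu_n/(q)_n$ be the coefficient of $x^n$ in $Sf$. We set $u_{-1}:=s_{-1}:=0$. The coefficients of $x^n$ in the series $X_{i+1}Sf$ are
\begin{align*}
 [x^n]X_2Sf&=q^ns_n&&=\frac{q^n}{(q)_n}\cdot q^nu_n,\\
 [x^n]X_3Sf&=q^{-1}(1-q^{n+1})s_{n+1}&&=\frac{q^n}{(q)_n}\cdot u_{n+1},\\
 [x^n]X_4Sf&=q^{-1}\big((1-q^{-n-1})s_{n+1}+q^{-n}s_n\big)&&=\frac{q^n}{(q)_n}\cdot\frac{u_n-u_{n+1}}{q^{n+1}},\\
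 [x^n]X_0Sf&=q^{-1}\big(q^{-n}s_n-q^{1-n}s_{n-1}\big)&&=\frac{q^n}{(q)_n}\cdot\frac{u_n-(1-q^n)u_{n-1}}{q^{n+1}},\\
 [x^n]X_1Sf&=s_{n-1}&&=\frac{q^n}{(q)_n}\cdot\frac{(1-q^n)u_{n-1}}{q}.
\end{align*}
The factors after the dots are the values $(X_if)(q^n)$ for $i=1,2,3,4,0$, except in the last two lines when $n=0$. There the factors are $q^{-1}u_0$ and $0$, whereas
\begin{align*}
 (X_4f)(1)=q^{-1}\big(u_0-\rho(f)\big),\qquad (X_0f)(1)=q^{-1}\rho(f).
\end{align*}
Comparison with \eqref{eq:defS} proves the claim.
\end{proof}

Let $f_k:=S^{k-1}(1)\in\cM$ for $k\ge1$. Iterating \eqref{eq:duality}, we obtain the form in which the duality will be applied.

\begin{corollary}\label{cor:eigen}
Let $f\in\cM$ satisfy $X_if=cf$ with $c\in K$. For every $n\ge0$ with $i+n\equiv1\pmod5$ we have
\begin{align*}
 (x-c)S^nf=q^{-1}\sum_{j=0}^{n-1}\epsilon_{i+j}\,\rho(S^jf)\,f_{n-j}.
\end{align*}
\end{corollary}

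\section{Application of the duality transform to paths}
\label{sect:paths}

We write $h_k:=H_{A_{k-1}}$ for $k\ge2$, and $h_0:=h_1:=1$, $h_{-1}:=0$. By \eqref{eq:defS}, the value $f_k(q^m)$ is the contribution to \eqref{eq:defH} of a path with $k-1$ vertices, attached by one end to a vertex carrying the index $m$. Together with Lemma \ref{lem:residue}, this gives
\begin{align}\label{eq:values}
 f_k(1)=h_k,\qquad f_k(0)=h_{k-1},\qquad\rho(f_k)=p\,h_{k-2}\qquad(k\ge1).
\end{align}
For $r\in\bZ/5\bZ$ we introduce the generating series
\begin{align*}
 \eta_r:=\sum_{\substack{k\ge0\\k\equiv r\ (5)}}h_kt^k,\qquad
 \Phi_r:=\sum_{\substack{k\ge1\\k\equiv r\ (5)}}f_kt^k,
\end{align*}
and we abbreviate $\kappa:=pt^2/q$. Then $\Phi_r(0)=t\eta_{r-1}$ for all $r$. For $r\ne0$ we have $\Phi_r(1)=\eta_r$ and $tS\Phi_r=\Phi_{r+1}$, while $tS\Phi_0=\Phi_1-t$.

\subsection{Quadratic identities}

All five series $\Phi_r$ can be expressed through two of them.

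\begin{proposition}\label{prop:threeterm}
We have
\begin{align}
 (1-x)\Phi_0&=\kappa\,(\eta_2\Phi_1-\eta_1\Phi_2),\label{eq:Phi0}\\
 x\,\Phi_4&=\kappa\,(\eta_0\Phi_2-\eta_1\Phi_1),\label{eq:Phi4}\\
 (1-qx)\Phi_3&=q\kappa\,(\eta_0\Phi_1-\eta_4\Phi_2).\label{eq:Phi3}
\end{align}
\end{proposition}

\begin{proof}
The constant $f_1=1$ is an eigenvector of $X_2$, $X_3$ and $X_4$, with eigenvalues $c_2=1$, $c_3=0$ and $c_4=q^{-1}$. Let $i\in\{2,3,4\}$ and $n\equiv1-i\pmod5$. Corollary \ref{cor:eigen} and \eqref{eq:values} give
\begin{align*}
 (x-c_i)f_{n+1}=\frac pq\sum_{j=0}^{n-1}\epsilon_{i+j}\,h_{j-1}f_{n-j}.
\end{align*}
The terms with $\epsilon_{i+j}=1$ are those with $j-1\equiv3-i$ and $n-j\equiv2$. The terms with $\epsilon_{i+j}=-1$ are those with $j-1\equiv4-i$ and $n-j\equiv1$. Multiplying by $t^{n+1}$ and summing over $n$, we find
\begin{align*}
 (x-c_i)\Phi_{2-i}=\kappa\,(\eta_{3-i}\Phi_2-\eta_{4-i}\Phi_1).
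\end{align*}
These are the three identities.
\end{proof}

\begin{theorem}\label{theo:quadratic}
The generating series of the graph series of paths satisfy
\begin{align}
 \eta_2&=pt^2\,(\eta_0^2-\eta_1\eta_4),\label{eq:Q2}\\
 (1-q)\,\eta_3&=pt^2\,(\eta_0\eta_1-\eta_2\eta_4),\label{eq:Q3}\\
 q\,\eta_4&=pt^2\,(\eta_0\eta_2-\eta_1^2).\label{eq:Q4}
\end{align}
In particular, every $H_{A_n}$ is a polynomial over $\bZ[q^{\pm1},(1-q)^{-1}]$ in $p$ and the series $H_{A_m}$ with $m\le n$ and $m\equiv0,4\pmod5$.
\end{theorem}

\begin{proof}
Evaluate \eqref{eq:Phi3} at $x=0$ and at $x=1$, and \eqref{eq:Phi4} at $x=1$. For $k\equiv2,3,4\pmod5$, the coefficient of $t^k$ in these identities expresses $h_k$ through $p$ and $h_0,\ldots,h_{k-2}$.
\end{proof}

In examples we write $H_n$ for $H_{A_n}$. The lowest coefficients give $H_1=p$, $H_2=p/(1-q)$ and $H_3=p(p-1)/q$. The next ones are
\begin{align*}
 H_6=p\,(2H_4-H_3),\qquad H_7=\frac p{1-q}(H_4+H_5-H_1H_3),\qquad H_8=\frac pq(H_6+H_1H_4-2H_5).
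\end{align*}
Given $H_4$ and $H_5$, they recover the evaluations of \cite{JM,BJM}. The following round reads
\begin{align*}
 H_{11}&=p\,\big(2H_9+H_4^2-H_8-H_3H_5\big),\\
 H_{12}&=\frac p{1-q}\big(H_9+H_{10}+H_4H_5-H_1H_8-H_3H_6\big),\\
 H_{13}&=\frac pq\big(H_{11}+H_4H_6+H_1H_9-2H_{10}-H_5^2\big).
\end{align*}

\subsection{An infinite matrix product}

It remains to determine $\eta_0$ and $\eta_1$. Transporting \eqref{eq:Phi0} by duality produces a $q$-difference system of rank two. Define
\begin{align*}
 F:=\begin{pmatrix}\Phi_1\\ \Phi_2/E\end{pmatrix},\qquad
 N(x):=\frac{p^2t^4}{q}\begin{pmatrix}
 -(1+y)\,\eta_0\eta_1 & E\,(\eta_0^2+y\,\eta_1\eta_4)\\[2pt]
 -(1+y)E^{-1}(\eta_1^2+y\,\eta_0\eta_2) & (1+y)(\eta_0\eta_1+y\,\eta_2\eta_4)
 \end{pmatrix}.
\end{align*}

\begin{proposition}\label{prop:system}
We have $(1-T)F=NF$.
\end{proposition}

\begin{proof}
Apply $tS$ to \eqref{eq:Phi0}. Since $SX_1=X_2S$, and since $1-T$ kills constants, we get
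\begin{align}\label{eq:dual1}
 (1-T)\Phi_1=\kappa\,(\eta_2\Phi_2-\eta_1\Phi_3).
\end{align}
Substituting \eqref{eq:Q2} for $\eta_2$ and \eqref{eq:Phi3} for $\Phi_3$ gives
\begin{align*}
 (1-T)\Phi_1&=q\kappa^2\big((\eta_0^2-\eta_1\eta_4)\Phi_2-(1+y)\eta_1(\eta_0\Phi_1-\eta_4\Phi_2)\big)\\
 &=q\kappa^2\big(-(1+y)\eta_0\eta_1\Phi_1+(\eta_0^2+y\,\eta_1\eta_4)\Phi_2\big).
\end{align*}
As $q\kappa^2=p^2t^4/q$, this is the first row of the system.

Next apply $tS$ to \eqref{eq:dual1}. From $SX_2=X_3S$ we obtain $(1-X_3)\Phi_2=\kappa(\eta_2\Phi_3-\eta_1\Phi_4)$. We multiply by $qx$ and use \eqref{eq:Phi4} and \eqref{eq:Phi3}:
\begin{align*}
 T\Phi_2-(1-qx)\Phi_2=q\kappa^2\big(y\,\eta_2(\eta_0\Phi_1-\eta_4\Phi_2)-\eta_1(\eta_0\Phi_2-\eta_1\Phi_1)\big).
\end{align*}
By \eqref{eq:yE}, the left-hand side equals $-(1-qx)E\cdot(1-T)(\Phi_2/E)$. Division by $-(1-qx)E$ gives the second row.
\end{proof}

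\begin{theorem}\label{theo:product}
We have
\begin{align}\label{eq:product}
 \lim_{m\to\infty}\big(1-N(q^m)\big)\cdots\big(1-N(q)\big)\big(1-N(1)\big)
 \begin{pmatrix}\eta_1\\ \eta_2/p\end{pmatrix}
 =t\begin{pmatrix}\eta_0\\ \eta_1\end{pmatrix},
\end{align}
where the limit is taken $q$-adically in each coefficient of $t$. Moreover, $(h_k)_{k\ge0}$ is the only sequence in $K$ with $h_0=h_1=1$ which satisfies \eqref{eq:Q2}, \eqref{eq:Q3}, \eqref{eq:Q4} and \eqref{eq:product}.
\end{theorem}

\begin{proof}
The two vectors in \eqref{eq:product} are $F(1)$ and $F(0)$. By Proposition \ref{prop:system}, the finite product applied to $F(1)$ equals $F(q^{m+1})$, which tends to $F(0)$.

For uniqueness, let $j\ge1$ and suppose that the $h_k$ with $k<5j$ are known. Compare the coefficients of $t^{5j+1}$ in the first row of \eqref{eq:product}, and the coefficients of $t^{5j+2}$ in its second row and in \eqref{eq:Q2}. This gives equations
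\begin{align}\label{eq:linear}
 h_{5j+1}=h_{5j}+\alpha_j,\qquad \frac{h_{5j+2}}p=h_{5j+1}+\beta_j,\qquad \frac{h_{5j+2}}p=2h_{5j}+\gamma_j,
\end{align}
where
\begin{align*}
 \gamma_j=\sum_{a=1}^{j-1}h_{5a}h_{5(j-a)}-\sum_{a=0}^{j-1}h_{5a+1}h_{5(j-a)-1}.
\end{align*}
Because $N$ contains the factor $t^4$, the quantities $\alpha_j$ and $\beta_j$ depend only on the $h_k$ with $k\le5j-2$. The system \eqref{eq:linear} has exactly one solution, and in it
\begin{align}\label{eq:solution}
 h_{5j}=\alpha_j+\beta_j-\gamma_j.
\end{align}
The terms $h_2$, $h_3$, $h_4$, $h_{5j+3}$ and $h_{5j+4}$ are given by the quadratic identities.
\end{proof}

\subsection{Reduction to twisted $q$-MZVs}

We now run this recursion inside the filtrations of Section \ref{sect:RB}.

\begin{theorem}\label{theo:paths}
For every $n\ge1$ we have $H_{A_n}\in\cZ_{\lfloor(n+1)/5\rfloor}$. Furthermore, $f_{5j+1}$ and $f_{5j+2}/E$ belong to $\cT_j$ for every $j\ge0$.
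\end{theorem}

\begin{proof}
Write $g_{5j+1}:=f_{5j+1}$ and $g_{5j+2}:=f_{5j+2}/E$ for the coefficients of $F$. We show by induction on $j$ that
\begin{align*}
 h_{5j},\ldots,h_{5j+4}\in\cZ_j\qquad\text{and}\qquad g_{5j+1},\,g_{5j+2}\in\cT_j.
\end{align*}
For $j=0$ we have $g_1=g_2=1$, and $h_0,\ldots,h_4$ lie in $\bQ(q)[p]$.

Let $j\ge1$ and $k\in\{5j+1,5j+2\}$. By Proposition \ref{prop:system}, the series $(1-T)g_k$ is a finite sum of terms
\begin{align*}
 p^2\,r\,h_ah_b\,g_c\qquad\text{with}\qquad r\in\cR,\quad a+b+c=k-4<5j.
\end{align*}
In each term $\lfloor a/5\rfloor+\lfloor b/5\rfloor+\lfloor c/5\rfloor\le j-1$. The induction hypothesis and Lemma \ref{lem:filtration} a) show that $(1-T)g_k\in\cB_{j-1}$. By Lemma \ref{lem:filtration} b) and \eqref{eq:values},
\begin{align}\label{eq:tails}
 g_{5j+1}-h_{5j}\in\cT_j,\qquad g_{5j+2}-h_{5j+1}\in\cT_j.
\end{align}
The values of these two series at $x=1$ are $\alpha_j$ and $\beta_j$. Hence $\alpha_j,\beta_j\in\cZ_j$. We also have $\gamma_j\in\cZ_j$ by the induction hypothesis. Now \eqref{eq:solution} and \eqref{eq:linear} give $h_{5j},h_{5j+1},h_{5j+2}\in\cZ_j$, and \eqref{eq:tails} gives $g_{5j+1},g_{5j+2}\in\cT_j$.

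Finally, by \eqref{eq:Q3} and \eqref{eq:Q4}, both $h_{5j+3}$ and $h_{5j+4}$ are $\cZ_0$-linear combinations of products $h_ah_b$ with $a+b\le5j+2$. So they lie in $\cZ_j$ as well.
\end{proof}

\begin{remark}
For small $n$ there are shortcuts. The lowest terms of \eqref{eq:Phi0} and of Proposition \ref{prop:system} give
\begin{align*}
 (1-x)f_5=\frac pq\,(p-E),\qquad f_6=h_5+\frac{p^2}q\,Z(E-1-y).
\end{align*}
Differentiating the first identity at $x=1$ and evaluating the second there, we recover $H_4$ and $H_5$ as in \eqref{eq:known}. Cutting a path at one vertex shows that $h_{a+b}=\sum_{m\ge0}q^mf_a(q^m)f_b(q^m)/(q)_m$. For $(a,b)=(5,5)$ and $(a,b)=(5,6)$ this yields
\begin{align*}
 H_9&=H_4^2+\frac{p^4}{q^2}\sum_{m\ge1}\frac{q^m}{(1-q^m)^2}\Big(\frac1{(q)_m}-2+(q)_m\Big),\\
 H_{10}&=2H_4H_5-H_4^2+\frac{p^4}{q^2}\sum_{n>m\ge1}\frac{q^m}{1-q^m}\Big(\frac1{(q)_m}-1\Big)\Big(\frac1{(q^n)_\infty}-\frac1{1-q^n}\Big).
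\end{align*}
With the formulas displayed after Theorem \ref{theo:quadratic}, this covers the whole range $n\le13$ in which the depth bound is at most two.
\end{remark}

\section{Further applications to trees and cycles}
\label{sect:further}

\subsection{Starlike trees}

At a branch point the series $f_k$ of the different branches are multiplied. By \eqref{eq:Phi0} and \eqref{eq:Phi4}, this introduces powers of $x$ and $1-x$ in the denominators. We therefore put
\begin{align*}
 \cL_d:=\bigcup_{a\ge0}x^{-a}(1-x)^{-a}\cB_d\subset K((x)).
\end{align*}
Then $\cL_d\cL_{d'}\subset\cL_{d+d'}$. Theorem \ref{theo:paths} and Proposition \ref{prop:threeterm} show that
\begin{align}\label{eq:fk}
 f_k\in\cA\cap\cL_{\lfloor k/5\rfloor},\qquad f_k(1)\in\cZ_{\lfloor k/5\rfloor}\qquad(k\ge1).
\end{align}
The new denominators can be removed by summation by parts.

\begin{lemma}\label{lem:reduction}
We have $\cL_d\subset\cB_d+(1-T)\cL_d$.
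\end{lemma}

\begin{proof}
We argue by induction on $d$, starting from $\cL_{-1}=0$. Since $\cR=\bQ(q)[x,(1-qx)^{-1},E^{\pm1}]$, partial fractions show that $\cL_d$ is spanned modulo $\cB_d$ by two types of elements $g$. In both of them $a\ge1$, $b\in\bZ$ and $u\in\cT_d$. Recall that $Tu\in u+\cB_{d-1}$.
\begin{itemize}
 \item Case 1: $g=(1-x)^{-a}E^bu$. Then $Tg=(1-qx)^{b-a}E^b\,Tu\in\cB_d$, and $g=Tg+(1-T)g$.
 \item Case 2: $g=x^{-a}E^bu$. Then
 \begin{align*}
  Tg=q^{-a}x^{-a}(1-qx)^bE^b\,Tu\in q^{-a}g+x^{1-a}\cB_d+\cL_{d-1}.
 \end{align*}
 As $q^{-a}\ne1$, we get $g\in(1-T)\cL_d+x^{1-a}\cB_d+\cL_{d-1}$. Modulo $\cB_d$, the space $x^{1-a}\cB_d$ is spanned by elements of the present type with smaller $a$. We conclude by induction on $a$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:sum}
Let $f\in\cA\cap\cL_d$ with $f(1)\in\cZ_d$. Then $(Sf)(1)\in\cZ_{d+1}$.
\end{proposition}

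\begin{proof}
Put $g:=xf/E\in x\cA\cap\cL_d$. By \eqref{eq:yE},
\begin{align*}
 (Sf)(1)=p\,P(g)(1)=f(1)+p\,P(g)(q).
\end{align*}
Write $g=b+(1-T)l$ with $b\in\cB_d$ and $l\in\cL_d$. The operator $1-T$ multiplies $x^n$ by $1-q^n$. Comparing coefficients, we see that $b(0)=0$, that $l$ contains no negative powers of $x$, and that
\begin{align*}
 P(g)=P(b)+l-l(0).
\end{align*}
In particular $l\in\cA$. Choose $a$ with $x^a(1-x)^al\in\cB_d$. Lemma \ref{lem:filtration} c), applied to the value of this series at $q$ and to its coefficient of $x^a$, gives $l(q),l(0)\in\cZ_d$. Moreover, $P(b)\in\cT_{d+1}$ by Lemma \ref{lem:filtration} b). Hence $P(g)(q)\in\cZ_{d+1}$.
\end{proof}

\begin{theorem}\label{theo:trees}
Let $\Gamma$ be the tree obtained by joining a central vertex to one end of each of the disjoint paths $A_{n_1},\ldots,A_{n_s}$. Then $H_\Gamma\in\cZ_{d+1}$, where $d=\sum_i\lfloor(n_i+1)/5\rfloor$. In particular, the graph series of every simply laced Dynkin diagram is a $\bQ(q)[p^{\pm1}]$-linear combination of twisted $q$-MZVs.
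\end{theorem}

\begin{proof}
Summing over the index of the central vertex last, we find $H_\Gamma=S(f_{n_1+1}\cdots f_{n_s+1})(1)$. Now apply \eqref{eq:fk} and Proposition \ref{prop:sum}.
\end{proof}

\subsection{Cycles}

For $n\ge0$, the value $(S^nx^m)(q^{m'})$ is the contribution to \eqref{eq:defH} of a path with $n$ inner vertices that joins two vertices carrying the indices $m$ and $m'$. When $5\mid n+1$, this kernel is integrable in the sense of \cite{IIKS}.

\begin{proposition}\label{prop:kernel}
For $m\in\bN_0$ we have
\begin{align}\label{eq:kernel}
 (x-q^m)\sum_{k\ge1}t^{5k}S^{5k-1}(x^m)=\kappa\,\big(\Phi_1(q^m)\Phi_2(x)-\Phi_2(q^m)\Phi_1(x)\big).
\end{align}
\end{proposition}

\begin{proof}
We have $X_2x^m=q^mx^m$, so Corollary \ref{cor:eigen} applies with $i=2$ and $n=5k-1$. Only the indices $j\equiv2$ and $j\equiv3\pmod5$ contribute, with signs $+$ and $-$ respectively. For $j\ge2$, Lemma \ref{lem:residue} and reversal of the path give
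\begin{align*}
 \rho(S^jx^m)=p\,(S^{j-1}x^m)(0)=p\,(S^{j-2}x^m)(1)=p\,f_{j-1}(q^m).
\end{align*}
It remains to multiply by $t^{5k}$ and to sum over $k$.
\end{proof}

\begin{theorem}\label{theo:cycles}
Let $C_n$ denote the cycle with $n$ vertices. Then
\begin{align}\label{eq:cycles}
 \sum_{k\ge1}H_{C_{5k}}t^{5k}=\kappa\sum_{m\ge0}\frac{\big(\Phi_1\,\theta\Phi_2-\Phi_2\,\theta\Phi_1\big)(q^m)}{(q)_m},
\end{align}
and $H_{C_{5k}}\in\cZ_{k+1}$ for every $k\ge1$.
\end{theorem}

\begin{proof}
Define $w_k\in\cA$ by
\begin{align*}
 \sum_{k\ge1}w_kt^{5k}:=\kappa\,x^{-1}\big(\Phi_1\,\theta\Phi_2-\Phi_2\,\theta\Phi_1\big).
\end{align*}
Differentiating \eqref{eq:kernel} at $x=q^m$ gives $(S^{5k-1}x^m)(q^m)=w_k(q^m)$. Hence $H_{C_{5k}}=(Sw_k)(1)$, which is \eqref{eq:cycles}. Taking $m=0$ shows that $w_k(1)=h_{5k}\in\cZ_k$. Furthermore,
\begin{align*}
 xw_k=\frac pq\sum_{a+b=k-1}\big(f_{5a+1}\,\theta f_{5b+2}-f_{5b+2}\,\theta f_{5a+1}\big)\in\cB_k
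\end{align*}
by Theorem \ref{theo:paths} and Lemma \ref{lem:filtration} a), d). So Proposition \ref{prop:sum} applies to $w_k$ with $d=k$.
\end{proof}

For $k=1$ we have $xw_1=pE\,P(y)/q$, and \eqref{eq:cycles} becomes the formula of \cite{BJM},
\begin{align*}
 H_{C_5}=\frac{p^2}q\,\zeta(y,1)=\frac{p^2}q\sum_{n\ge1}\frac{nq^n}{1-q^n}.
\end{align*}

\begin{remark}
Our results are evaluations, and two questions remain open. We have not shown that the series $H_{A_n}$ with $n\equiv0,4\pmod5$ are algebraically independent over $\bQ(q,p)$, which would mean that Theorem \ref{theo:quadratic} gives all polynomial relations between paths. Nor have we extended the quantum modularity results of \cite{BJM} to longer paths.
\end{remark}

\end{document}
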